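# Finite Satisfiability of Guarded Negation with Transitive Closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finite satisfiability is decidable and 2-ExpTime-complete for guarded negation transitive closure logic, GNTC, even with constants. This logic extends the unary negation fragment with transitive relations, for which the result is due to Danielski and Kieroński. It also embeds the unary negation fragment with regular path expressions, the base-guarded negation fragment with transitivity, and PDL with intersection and converse, for all of which decidability was open. Every finitely satisfiable sentence has a model of triply exponential size. This bound is optimal already for unary negation with one transitive relation. For PDL with loops and converse our method gives ExpTime-completeness.

## 1 Introduction

**Restricted negation.** One way to obtain a decidable fragment of first-order logic is to restrict negation while leaving conjunction, disjunction and existential quantification free. In the *unary negation fragment*, UNFO [23], a negated formula has at most one free variable. In the *guarded negation fragment*, GNFO [4], its free variables must occur together in an atom. Both logics have the finite model property and a 2-ExpTime-complete satisfiability problem. Both can negate unions of conjunctive queries, which makes them useful for query answering under constraints.

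**Transitivity and transitive closure.** Neither logic can speak about paths of unbounded length. This has led to several extensions:

- UNFO+S, with distinguished transitive relations;
- UNFO$^{\rm reg}$, with regular path expressions [19];
- BGNFO+S, which is GNFO with transitive relations that do not serve as guards [1].

A related family consists of propositional dynamic logic, PDL, extended with loops [9] or with intersection and converse, ICPDL [15]. All these logics embed in *guarded negation transitive closure logic*, GNTC. Figueira, Figueira and Nakamura showed that its general satisfiability problem is 2-ExpTime-complete [11].

The extensions lose the finite model property. They can say that every element has a successor and that none lies on a cycle. Finite satisfiability is thus a separate problem, and much less is known about it.

Danielski and Kieroński [10] proved that it is 2-ExpTime-complete for UNFO+S, with a triply exponential bound on the size of models. They also covered constants, inclusions of binary relations and the one-dimensional part of BGNFO+S. They left three questions: decidability for full BGNFO+S, decidability for UNFO$^{\rm reg}$, and the optimality of their size bound.

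Finite satisfiability is decidable for the fixpoint extension of GNFO [3, 4], but that logic cannot express transitive closure [7]. For PDL with loops the problem has been open since the 1980s. The closest result is that of Bednarczyk and Swoboda [6]. They prove ExpTime-completeness, also with converse, when every negated non-atomic loop has the form $\mathrm{loop}(\pi^+)$.

**Our main results.** We show that finite satisfiability for all of GNTC is 2-ExpTime-complete, and that models of triply exponential size suffice (Theorem 13). This answers the first two questions of [10] and settles decidability for ICPDL (Corollary 15). We remove the restriction on negated loops from [6] and keep the ExpTime bound (Theorem 16). We answer the third question of [10] by a matching lower bound on the size of models (Theorem 17).

**Finite query answering.** Finite entailment is known to be 2-ExpTime-complete for conjunctive queries with transitive closure over $\mathcal{ALCOI}^+$ [13], and for unions of conjunctive regular path queries over $\mathcal{ALC}$ [17]. The authors of [6] also report a 2026 decidability result of Gutowski for such queries modulo ontologies, without a complexity bound; we know it only through their account. We obtain a 2-ExpTime bound whenever the constraints and the query are expressible in GNTC. This includes two-way path queries over $\mathcal{SHOI}^{\sqcap}$ and over frontier-guarded dependencies.

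**Ideas and their origins.** We represent a finite model by an infinite tree satisfying a condition on its branches. This strategy goes back to Bojańczyk [8] and is used in [6, 10]. Our counting of one-directional steps follows the ranks of [10]. Other ingredients also have precedents:

- Product states for conjunctions of paths come from [15].
- Representing tuples by nodes, with equality replaced by a definable equivalence, is as in [11].
- Making the steps on a cycle reversible is suggested by the description of profinite closures of rational sets [2, 20, 22].
- Quotients by types of bounded depth are familiar from finite controllability [5, 14].
- Lemma 8 is modelled on the bound for weak colouring numbers in bounded treewidth [16].

We combine these ideas by annotating the tree with preorders, one for each subexpression, computed in the finite model *before* it is unfolded. Comparisons in these preorders factor through boundedly many ancestors, and this lets us fold the tree back. The upper bounds use no external results except determinization of Büchi automata and the solution of parity games.

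**Organization of the paper.** Section 2 gives the definitions and a plan of the proof. Section 3 solves a special case, in which one looks for a finite graph avoiding a given pattern. Section 4 reduces the general case to it and states the consequences. Section 5 concludes. The appendices contain the proofs of the normal form lemma and of Theorems 16 and 17.

## 2 Preliminaries

### 2.1 Logics and structures

Structures are non-empty. Signatures consist of constants and relation symbols of any arity, including $0$. Equalities count as atoms. A *guard* for a tuple of variables is an atom, possibly preceded by existential quantifiers, in which all these variables occur free. The formulas of GNTC are

$$\varphi ::= \alpha \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \exists x\,\varphi \mid \gamma\wedge\neg\varphi \mid [\gamma\wedge\gamma'\wedge\varphi]^+_{\bar y,\bar z}(\bar x,\bar x').$$

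Here $\alpha$ is an atom. In $\gamma\wedge\neg\varphi$, the formula $\gamma$ guards the free variables of $\varphi$.

In the last clause the four tuples have equal length, $\bar y\bar z$ consists of distinct variables, $\gamma$ guards $\bar y$, and $\gamma'$ guards $\bar z$. The bracketed formula has no free variables outside $\bar y\bar z$, so it defines a binary relation on tuples. The clause says that $(\bar x,\bar x')$ is in the transitive closure of this relation.

The reflexive closure is obtained by adding the disjunct $\bar x=\bar x'$. Since $y=y$ is a guard, unary negation and closures on single variables are always available.

### 2.2 Normal form

A formula is *positive* if it has no negations and no constants, and each of its closures has the form $[G\bar y\wedge G\bar z\wedge\psi]^+_{\bar y,\bar z}$ for some relation symbol $G$.

Consider a relational signature with a distinguished unary symbol $D$ and a set $\mathcal C$ of unary symbols that stand for constants. A sentence is in *normal form* if it has the shape

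$$\neg\nu\ \wedge\ \forall x\,Dx\ \wedge \bigwedge_{C\in\mathcal C}\forall xy\,(Cx\wedge Cy\to x=y)\ \wedge\ \bigwedge_R \forall \bar x\,\Big(R\bar x\to\bigvee_j\exists\bar z\,\theta_{R,j}\Big). \tag{1}$$

Here $\nu$ is a positive sentence, $R$ ranges over all relation symbols, and $\bar x=x_1\dots x_{\mathrm{ar}(R)}$. The disjunctions are non-empty, and each $\theta_{R,j}$ is a conjunction of atoms.

**Lemma 1 (Normal form).** *From a GNTC sentence one can compute in polynomial time a sentence of shape (1) that is satisfiable over the same finite domains.*

The proof is in Appendix A.

### 2.3 Graphs and programs

Fix a finite set $\Lambda$ of labels and a number $d\ge1$. A *graph* is a tuple $\mathfrak G=(V,\ell,f_1,\dots,f_d)$ with $V\neq\emptyset$, a labelling $\ell:V\to\Lambda$, and total functions $f_i:V\to V$. Two nodes are *close* if they are equal or one is the image of the other under some $f_i$.

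A *program* $\pi$ defines a relation $\pi^{\mathfrak G}\subseteq V^2$. There are three kinds of programs.

- The *atomic* programs are $\mathrm{id}$, $f_i$, $f_i^{-1}$ and the tests $\lambda?$. A test is the identity on the nodes labelled $\lambda$.
- A *regular* program is a finite automaton with one initial and one final state, whose transitions are labelled by programs. It relates the endpoints of the paths that follow an accepting run. Regular expressions over programs convert to this form in linear size.
- A *conjunctive* program is a formula $\exists\bar z\,\theta(x,y,\bar z)$, where $\theta$ is built with $\wedge$ and $\vee$ from atoms $\pi_1(z_1,z_1'),\dots,\pi_m(z_m,z_m')$. The *source* $z_i$ and the *target* $z_i'$ are distinct members of $\mathrm{Var}=\{x,y\}\cup\bar z$.

We use $\rho(z,z)$ as shorthand for $\rho(z,z')\wedge\mathrm{id}(z',z)$ with a new quantified variable $z'$. Different occurrences of a subprogram are treated as different subprograms. A graph *avoids* $\pi$ if $\pi^{\mathfrak G}=\emptyset$.

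Each program has a set $S_\pi$ of *states*, including states $\mathrm{in}$ and $\mathrm{out}$.

- An atomic program has only these two states.
- A regular program has the states of its automaton, with $\mathrm{in}$ initial and $\mathrm{out}$ final. It also has a copy of $S_\rho$ for each transition label $\rho$.
- A conjunctive program has $\mathrm{in}$, $\mathrm{out}$ and all its partial matches.

A *partial match* is a triple $(I,Z,\sigma)$. Its first component is a set $I\subseteq\{1,\dots,m\}$ of atoms whose truth suffices for $\theta$. The second is a set $Z\subseteq\mathrm{Var}$ of *placed* variables. An atom $i\in I$ is *cut* by $Z$ if exactly one of $z_i,z_i'$ is in $Z$. The function $\sigma$ assigns a state of $\pi_i$ to each cut atom $i$.

A conjunctive program has at most $2+2^{m+|\mathrm{Var}|}\prod_i|S_{\pi_i}|$ states. By induction, $|S_\pi|\le 2^{O(|\pi|)}$ for every program.

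We use the following notation for partial matches.

- $0_I$ is $(I,\emptyset,\emptyset)$.
- $\langle I,z\rangle$ places only $z$. It assigns $\mathrm{in}$ to the atoms with source $z$ and $\mathrm{out}$ to those with target $z$.
- $(I,Z,\sigma)\oplus(I,Z',\sigma')$ is defined if $Z\cap Z'=\emptyset$ and $\sigma,\sigma'$ agree on their common domain. It equals $(I,Z\cup Z',\sigma'')$, where $\sigma''$ is $\sigma\cup\sigma'$ restricted to the atoms cut by $Z\cup Z'$.

### 2.4 Plan of the small model construction

Section 4 translates a sentence of shape (1) into a program $\pi_0$. The sentence has a finite model if and only if some finite graph avoids $\pi_0$.

Let $n$ be the maximum of $|\Lambda|$, $d$, $|\pi_0|$ and the total number of states of the subprograms of $\pi_0$. We prove that if one of the following objects exists, then all of them do:

- **(f1)** a finite graph avoiding $\pi_0$;
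- **(f2)** a *certificate*, which is an infinite tree annotated with preorders;
- **(f3)** a regular certificate of index $2^{\mathrm{poly}(n)}$;
- **(f4)** such a certificate in which every node has at most $2^{\mathrm{poly}(n)}$ special ancestors, called *hubs*;
- **(f5)** a graph of size $2^{2^{\mathrm{poly}(n)}}$ avoiding $\pi_0$.

We go through the list in order, and (f5) is a special case of (f1). The algorithm searches for (f2).

## 3 The case of one forbidden program

**Theorem 2.** *One can decide in time $2^{\mathrm{poly}(n)}$ whether some finite graph avoids $\pi_0$. If one does, then so does a graph of size $2^{2^{\mathrm{poly}(n)}}$.*

Let $\pi_\top$ be the conjunctive program $\exists zz'\,\pi_0(z,z')$. Throughout this section, "subprogram" means a subprogram of $\pi_\top$, including $\pi_\top$ itself. Let $w=O(n)$ be the total number of their states.

### 3.1 Run systems and certificates

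A *run system* on a graph assigns to each subprogram $\pi$ a preorder $\le_\pi$ on $V\times S_\pi$. The elements of this set are called *configurations*. The following rules must hold for all close nodes $u,v$.

- **(r1)** If $\pi$ is atomic and $(u,v)\in\pi^{\mathfrak G}$, then $(u,\mathrm{in})\le_\pi(v,\mathrm{out})$.
- **(r2)** If $\pi$ is regular and has a transition from $p$ to $p'$ labelled $\rho$, then $(u,p)\le_\pi(u,\mathrm{in}_\rho)$ and $(u,\mathrm{out}_\rho)\le_\pi(u,p')$. Moreover, $(u,s)\le_\rho(v,t)$ implies $(u,s)\le_\pi(v,t)$.

The remaining rules concern a conjunctive $\pi$.

- **(r3)** We have $(u,(I,Z,\sigma))\le_\pi(v,(I,Z,\sigma'))$ whenever every cut atom $i$ satisfies the following: $(u,\sigma(i))\le_{\pi_i}(v,\sigma'(i))$ if $z_i\in Z$, and $(v,\sigma'(i))\le_{\pi_i}(u,\sigma(i))$ if $z_i'\in Z$.
- **(r4)** We have $(u,\mathrm{in})\le_\pi(u,\langle I,x\rangle)$, and $(u,0_I)\le_\pi(u,\langle I,z\rangle)$ for $z\ne x$.
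- **(r5)** If $p\oplus p'$ is defined, $p'$ does not place $x$, and $(u,0_I)\le_\pi(u,p')$, then $(u,p)\le_\pi(u,p\oplus p')$. Here $I$ is the first component of $p$ and $p'$.
- **(r6)** If $p\oplus\langle I,y\rangle$ is defined and places all variables, then $(u,p)\le_\pi(u,\mathrm{out})$.

We regard the preorders as a single preorder $\le$ on the disjoint union of their domains. A comparison is *strict* if its converse fails. Put

$$\pi^{\le}=\{(u,v):(u,\mathrm{in})\le_\pi(v,\mathrm{out})\}.$$

**Lemma 3 (Sound systems).** *Every graph $\mathfrak G$ has a run system with $\pi^\le\subseteq\pi^{\mathfrak G}$ for all subprograms $\pi$.*

*Proof.* By induction on $\pi$ we define sets $P(u,s)\subseteq V$, and we let $(u,s)\le_\pi(v,t)$ mean $P(u,s)\subseteq P(v,t)$. In all cases we shall have

$$u\in P(u,\mathrm{in})\qquad\text{and}\qquad P(v,\mathrm{out})=\{a:(a,v)\in\pi^{\mathfrak G}\}.$$

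These two facts give $\pi^\le\subseteq\pi^{\mathfrak G}$. For atomic and conjunctive programs we take $P(u,\mathrm{in})=\{u\}$ and define $P(v,\mathrm{out})$ by the displayed formula. Rule (r1) is then clear.

Let $\pi$ be regular. For an automaton state $p$, let $P(u,p)$ consist of the nodes from which some path to $u$ follows a run from $\mathrm{in}$ to $p$. For $s\in S_\rho$, where $\rho$ labels a transition leaving $p$, let $P(u,s)$ be the union of the sets $P(b,p)$ over all $b$ with $(b,\mathrm{in})\le_\rho(u,s)$. The three parts of (r2) follow, in order, from reflexivity of $\le_\rho$, from $\rho^\le\subseteq\rho^{\mathfrak G}$, and from transitivity of $\le_\rho$.

Let $\pi$ be conjunctive. Put $a$ in $P(u,(I,Z,\sigma))$ if there is $\eta:Z\to V$, with $\eta(x)=a$ in case $x\in Z$, such that for every $i\in I$:

- if $z_i,z_i'\in Z$, then $(\eta(z_i),\eta(z_i'))\in\pi_i^{\mathfrak G}$;
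- if only $z_i\in Z$, then $(\eta(z_i),\mathrm{in})\le_{\pi_i}(u,\sigma(i))$;
- if only $z_i'\in Z$, then $(u,\sigma(i))\le_{\pi_i}(\eta(z_i'),\mathrm{out})$.

For (r3) keep the same $\eta$. For (r4) map the placed variable to $u$.

In (r5), the hypothesis gives $P(u,p')\supseteq P(u,0_I)=V$, so some assignment witnesses $p'$. Take its union with an assignment witnessing $a\in P(u,p)$. An atom $i$ joining the two parts satisfies

$$(\eta(z_i),\mathrm{in})\le(u,\sigma(i))\le(\eta(z_i'),\mathrm{out}),$$

so it is true by the inductive assumption. Hence $a\in P(u,p\oplus p')$.

For (r6), extend the assignment by $y\mapsto u$. In the same way, all atoms in $I$ become true. ∎

Let $\mathbb T=\{1,\dots,d\}^*$ be the full tree, with root $\varepsilon$ and $f_i(u)=ui$. A preorder on its configurations is *local* if it has the following interpolation property: whenever $(u,s)\le(v,t)$ and $b$ lies on the path from $u$ to $v$, there is $q$ with $(u,s)\le(b,q)\le(v,t)$.

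**Lemma 4 (Local-global).**

*(i) Suppose that each edge of $\mathbb T$ carries a preorder on the configurations at its two ends, and that these preorders agree at common nodes. Then the preorder they generate is local, and its restriction to each edge is the given one.*

*(ii) Consider a local run system on a labelling of $\mathbb T$, and a conjunctive subprogram $\pi$. If $\eta:\mathrm{Var}\to\mathbb T$ satisfies $\theta$ with each $\pi_i$ read as $\pi_i^\le$, then $(\eta(x),\eta(y))\in\pi^\le$.*

*Proof.* (i) A generating chain moves between close nodes, so it visits every node between its endpoints. This gives locality.

Next we show, by induction on its length, that a chain from a node $u$ back to $u$ contracts to one step at $u$. If the chain visits $u$ in between, split it there. Otherwise, unless it is already one step, it leaves to a neighbour $v$ and returns from the same $v$. Contract the middle part to one step at $v$ and use transitivity on the edge $\{u,v\}$.

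Finally, take a chain with both ends on an edge and split it at its visits to that edge. Each piece is a step on the edge or a chain returning to its first node. So its ends are related in the given preorder.

(ii) Let $I$ be the set of atoms true under $\eta$. For $i\in I$, locality gives a state $q_i(u)$ at each node $u$ of the path from $\eta(z_i)$ to $\eta(z_i')$, with the following property. The configurations $(u,q_i(u))$ are non-decreasing along the path, and they lie between $(\eta(z_i),\mathrm{in})$ and $(\eta(z_i'),\mathrm{out})$.

If the paths of all atoms cut by $Z$ pass through $u$, define $p(u,Z)=(I,Z,i\mapsto q_i(u))$. Call $Z$ *good at* $u$ if $p(u,Z)$ is defined and

$$(\eta(x),\mathrm{in})\le(u,p(u,Z))\ \text{ if }x\in Z,\qquad (u,0_I)\le(u,p(u,Z))\ \text{ if }x\notin Z.$$

We have three facts.

1. The empty set is good everywhere. By (r4) and (r3), $\{z\}$ is good at $\eta(z)$.
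2. By (r5), the union of two disjoint sets good at $u$ is good at $u$.
3. Let $Z$ be good at $v$, and let $u$ be a neighbour of $v$. Suppose that every cut atom has its placed end on $v$'s side of the edge and its other end on $u$'s side. Then $Z$ is good at $u$, by (r3). If $x\notin Z$, we also use the instance $(u,0_I)\le(v,0_I)$ of (r3).

Re-root the finite subtree spanned by $\eta(\mathrm{Var})$ at $\eta(y)$. Let $Z_u$ be the set of variables other than $y$ mapped to $u$ or below it in this rooting. By the three facts and induction from the leaves, $Z_u$ is good at $u$.

In particular, $\mathrm{Var}\setminus\{y\}$ is good at $\eta(y)$. One more use of (r3) changes the states of the cut atoms to $\mathrm{out}$ for target $y$ and to $\mathrm{in}$ for source $y$. Now apply (r6). ∎

A *monotone chain* is a non-decreasing or non-increasing sequence of configurations $(u_0,s_0),(u_1,s_1),\dots$ in which each $u_{j+1}$ is a child of $u_j$. A *certificate* is a labelling of $\mathbb T$ with a local run system such that

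- **(c1)** $(\varepsilon,\varepsilon)\notin\pi_\top^\le$;
- **(c2)** no monotone chain has infinitely many strict steps.

**Lemma 5 ((f1) ⇝ (f2)).** *If a finite graph avoids $\pi_0$, then there is a certificate.*

*Proof.* Equip the graph with the run system of Lemma 3. Choose $\mathfrak h(\varepsilon)\in V$ and put $\mathfrak h(ui)=f_i(\mathfrak h(u))$. Pull the labels back along $\mathfrak h$. On each edge of $\mathbb T$, pull back the preorder too, and glue these preorders by Lemma 4(i).

The rules involve only close nodes, so they are inherited. Condition (c1) holds because $\pi_\top$ is empty in the graph. A monotone chain projects to a monotone sequence in a finite preorder, and strict steps stay strict. This gives (c2). ∎

Note that a step lying on a cycle of configurations in the graph remains reversible in the tree, although the cycle has disappeared. This is how the certificate records finiteness.

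A certificate is *regular of index* $M$ if there is a function $\tau$ on $\mathbb T$, with at most $M$ values, such that:

- $\tau(u)$ and $i$ determine $\tau(ui)$;
- $\tau(u)$ determines the label of $u$, whether $u$ is the root, and the restriction of $\le$ to $u$ and its parent (to $u$ alone at the root).

We use two standard results. A nondeterministic Büchi automaton with $m$ states has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities [21]. Parity games with $K$ positions and $c$ priorities are positionally determined and can be solved in time $K^{O(c)}$ [24].

**Lemma 6 ((f2) ⇝ (f3)).** *The existence of a certificate is decidable in time $2^{\mathrm{poly}(n)}$. If there is one, then there is a regular one of index $M=2^{\mathrm{poly}(n)}$. In the latter, every monotone chain has at most $N=Mw$ strict steps.*

*Proof.* A *node description* consists of a label and a preorder on each $S_\pi$. An *edge description* consists of a direction $i$, an upper and a lower node description, and preorders on the configurations at these two nodes. These preorders must extend the node descriptions and satisfy (r1)–(r6). All descriptions can be listed in time $2^{\mathrm{poly}(n)}$.

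Consider the following game. Builder first chooses a root description satisfying (c1). In each round, Pathfinder chooses a direction. Builder answers with an edge description in that direction whose upper node is the current one, and the lower node becomes current. Builder loses if she cannot move, or if the play contains a monotone chain with infinitely many strict steps.

A certificate gives Builder a winning strategy. Conversely, a winning strategy gives a certificate by Lemma 4(i).

A Büchi automaton with $O(w)$ states recognizes the losing infinite plays, by guessing the chain. Determinize it and take its product with the game, recording the last description in the position. The resulting parity game has $2^{\mathrm{poly}(n)}$ positions and $O(w)$ priorities, so it can be solved in the stated time. Given a positional winning strategy, let $\tau(u)$ be the position reached once $u$ has been described.

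Suppose that a monotone chain has more than $Mw$ strict steps. Two of them end in configurations $(u,s)$ and $(u\xi,s)$ with $\tau(u)=\tau(u\xi)$. Repeating this segment along $u\xi\xi\cdots$ contradicts (c2). ∎

### 3.2 Hubs

For the rest of Section 3, fix a certificate as in Lemma 6. If $a$ is $u$ or an ancestor of $u$, let

$$e(u,a)=\big(\{(s,t):(u,s)\le(a,t)\},\ \{(s,t):(a,t)\le(u,s)\}\big).$$

Locality has two consequences. If $b$ lies between $u$ and $a$, then $e(u,a)$ is determined by $e(u,b)$ and $e(b,a)$, by composition. Hence $e(a\xi,a)$ depends only on $\tau(a)$ and the word $\xi$.

For configurations $\alpha\le\beta$, let $[\alpha,\beta]=\{\delta:\alpha\le\delta\le\beta\}$. By locality, the nodes of these configurations form a connected set. Its node nearest to the root is the *apex* of $[\alpha,\beta]$.

A proper ancestor $a$ of $u$ is a *hub* of $u$ if it is the apex of an interval of the form $[(u,s),(a,t)]$ or $[(a,t),(u,s)]$.

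**Lemma 7 (Hubs).**

*(i) The apex of $[(u,s),(v,t)]$ is $u$ or a hub of $u$. It is also $v$ or a hub of $v$.*

*(ii) A hub $a$ of $u$ is a hub of every node other than $a$ on the path from $a$ to $u$.*

*(iii) Whether a proper ancestor $a$ is a hub of $u$ depends only on $e(u,a)$ and $\tau(a)$.*

*Proof.* If an interval has apex $a$, then so does every subinterval containing a configuration at $a$. For (i), split the interval at such a configuration. For (ii), interpolate at the intermediate node.

For (iii), $a$ is the apex of $[(u,s),(a,t)]$ exactly when $(u,s)\le(a,t)$ and no configuration at the parent of $a$ lies between the two. This can be read off $e(u,a)$ and the preorder on the edge above $a$. The other kind of interval is symmetric. ∎

**Lemma 8 ((f3) ⇝ (f4)).** *Every node has at most $W=2w(N+2)^w$ hubs.*

*Proof.* Fix $\alpha=(u,s)$, and let $u=b_0,b_1,\dots,b_l=\varepsilon$ be the path to the root. Let $U_j$ be the set of configurations $\delta\ge\alpha$ at $b_j$. We show that at most $(N+2)^w$ nodes $b_j$ are apexes of intervals $[\alpha,\delta]$ with $\delta\in U_j$. Summing over $s$, and arguing symmetrically for the reversed preorder, gives the lemma.

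For $\delta\in U_j$, let $\mathfrak r(\delta)$ be the largest number of strict steps in a sequence $\delta_0\le\dots\le\delta_j=\delta$ with $\delta_i\in U_i$. Such sequences exist by locality. Read backwards they are monotone chains, so $\mathfrak r(\delta)\le N$. Equivalent configurations in $U_j$ have the same value of $\mathfrak r$.

Let $K_j$ contain one representative of each equivalence class of minimal elements of $U_j$, and put

$$\Phi_j=\sum_{\delta\in K_j}(w+1)^{N-\mathfrak r(\delta)}.$$

For $j<l$, say that $\delta\in K_j$ *ends* if no configuration at $b_{j+1}$ is equivalent to it. By locality, each $\delta'\in K_{j+1}$ satisfies $\delta\le\delta'$ for some $\delta\in K_j$. Charge $\delta'$ to one such $\delta$.

- Suppose $\delta$ does not end. By minimality, any $\delta'$ charged to it is equivalent to it. So there is at most one such $\delta'$, and $\mathfrak r(\delta')\ge\mathfrak r(\delta)$.
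- Suppose $\delta$ ends. Each of the at most $w$ elements $\delta'$ charged to it is strictly greater, so $\mathfrak r(\delta')\ge\mathfrak r(\delta)+1$. Together they contribute strictly less than $\delta$ did.

Thus $\Phi_{j+1}\le\Phi_j$, and the inequality is strict if some member of $K_j$ ends.

Now let $b_j$, with $j<l$, be the apex of $[\alpha,\gamma]$ for some $\gamma\in U_j$. Choose $\delta\in K_j$ with $\delta\le\gamma$. Then $\delta$ ends, since an equivalent configuration at $b_{j+1}$ would belong to $[\alpha,\gamma]$. So $\Phi_{j+1}<\Phi_j$.

Each $\Phi_j$ is determined by a multiset of at most $w$ numbers from $\{0,\dots,N\}$. Hence $\Phi$ takes at most $(N+2)^w$ values and drops fewer than $(N+2)^w$ times. Counting the root as well gives the bound. ∎

### 3.3 Finite model construction

#### Types

Let $k$ be the maximum of $|\mathrm{Var}|+3m$ over the conjunctive subprograms, where $m$ is the number of atoms.

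Colour $\mathbb T$ from the root down. The colour $\mathrm{col}(u)$ is the least natural number that is not the colour of any node reachable from $u$ by between $1$ and $k$ steps from a node to one of its hubs. At most $(W+1)^k$ colours are used. Define

$$\mathrm{tp}_0(u)=(\tau(u),\mathrm{col}(u)),\qquad \mathrm{tp}_{r+1}(u)=\Big(\mathrm{tp}_0(u),\ \big(e(u,a),\mathrm{tp}_r(a)\big)_{a\text{ a hub of }u}\Big),$$

where the hubs are listed by depth. Write $u\equiv_r v$ if $\mathrm{tp}_r(u)=\mathrm{tp}_r(v)$. By induction, $\equiv_{r+1}$ refines $\equiv_r$. The definition gives the following property.

> **(∗)** If $u\equiv_{r+1}u'$ and $a$ is a hub of $u$, then $u'$ has a hub $a'\equiv_r a$ with $e(u',a')=e(u,a)$.

**Lemma 9 (Congruence).** *If $r\ge k$ and $u\equiv_r u'$, then $u\xi\equiv_r u'\xi$ for every word $\xi$.*

*Proof.* It suffices to compute $\mathrm{tp}_r(ui)$ from $\mathrm{tp}_r(u)$ and $i$. We know $\tau(ui)$, and hence $e(ui,u)$.

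By Lemma 7(ii), every hub of $ui$ is $u$ or a hub of $u$. For each such candidate $a$ we know $\mathrm{tp}_{r-1}(a)$, and we obtain $e(ui,a)$ by composition. Lemma 7(iii) tells us which candidates are hubs.

Since $r-1\ge k-1$, the types of these hubs show all colours reachable from them in at most $k-1$ steps. This determines $\mathrm{col}(ui)$. ∎

For $r\ge k$ we can therefore define a graph $\mathfrak G_r$. Its nodes are the classes $[u]$ of $\equiv_r$, with the inherited labels and with $f_i([u])=[ui]$. We show that $\mathfrak G_r$ avoids $\pi_0$ when $r$ is large enough.

#### Lifting comparisons

Our first tool handles paths. It can be applied any number of times with the same $r$, so the length of a path will not matter.

**Lemma 10 (Moving an endpoint).** *Let $r\ge k$, $(v,s)\le(u,t)$ and $u\equiv_{r+1}u'$. Then there is $v'\equiv_r v$ with $(v',s)\le(u',t)$.*

*Proof.* Let $a$ be the apex of the interval, and choose $q$ with $(v,s)\le(a,q)\le(u,t)$. If $a=u$, put $a'=u'$. Otherwise $a$ is a hub of $u$, and we take $a'$ from (∗). In both cases $a'\equiv_r a$ and $(a',q)\le(u',t)$.

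Write $v=a\xi$ and put $v'=a'\xi$. Then $v'\equiv_r v$ by Lemma 9. Also $e(v',a')=e(v,a)$, so $(v',s)\le(a',q)$. ∎

Our second tool handles conjunctions. It makes a small set of approximate coincidences exact.

**Lemma 11 (Joining).** *Let $r\ge k$, and let $X\subseteq\mathbb T$ have $l\le k$ elements. There is a map $u\mapsto\hat u$ from $X$ to $\mathbb T$, with $\hat u\equiv_r u$, such that for all $u,v\in X$:*

*(i) if $u\equiv_{r+l}v$, then $\hat u=\hat v$;*

*(ii) if $u$ has a hub $a\equiv_{r+l}v$, then $\hat v$ is an ancestor of $\hat u$ and $e(\hat u,\hat v)=e(u,a)$.*

*Proof.* We use induction on $l$. The case $l=0$ is trivial.

For $u,v\in X$, draw an arc $u\to v$ if $u$ has a hub $a\equiv_{r+l}v$. These arcs form no cycle. Indeed, suppose that $u_0\to u_1\to\dots\to u_j=u_0$ with $1\le j\le l$. By repeated use of (∗), there are nodes $a_0=u_0,a_1,\dots,a_j$, each a hub of its predecessor, with $a_i\equiv_{r+l-i+1}u_i$. Then $a_j$ has the same colour as $u_0$, contrary to the choice of colours.

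Choose $u\in X$ with no incoming arc. Apply the inductive assumption to $X'=X\setminus\{u\}$. It gives (i) and (ii) on $X'$, even under hypotheses involving only $\equiv_{r+l-1}$. It remains to define $\hat u$, to check (i) for $u$, and to check (ii) for the arcs leaving $u$.

*Case 1: $u\equiv_{r+l}v$ for some $v\in X'$.* Put $\hat u=\hat v$. Condition (i) is inherited from $v$. Suppose $u$ has a hub $a\equiv_{r+l}v'$ with $v'\in X'$. By (∗), $v$ has a hub $a'\equiv_{r+l-1}v'$ with $e(v,a')=e(u,a)$. So (ii) is inherited too.

*Case 2: there is no such $v$.* Condition (i) then asks nothing of $u$. If no arc leaves $u$, put $\hat u=u$.

Otherwise let $a$ be the deepest hub of $u$ such that $a\equiv_{r+l}v$ for some $v\in X'$. Write $u=a\xi$ and put $\hat u=\hat v\xi$. Since $\hat v\equiv_r a$, we get $\hat u\equiv_r u$ and $e(\hat u,\hat v)=e(u,a)$.

Consider any hub $b$ of $u$ with $b\equiv_{r+l}v'$ for some $v'\in X'$. If $b=a$, then $\hat v'=\hat v$ by (i), and we are done. Otherwise $b$ is above $a$, so it is a hub of $a$ by Lemma 7(ii). By (∗), $v$ has a hub $b'\equiv_{r+l-1}v'$ with $e(v,b')=e(a,b)$.

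By the inductive assumption, $\hat v'$ is an ancestor of $\hat v$ and $e(\hat v,\hat v')=e(a,b)$. Composing with $e(\hat u,\hat v)=e(u,a)$ gives $e(\hat u,\hat v')=e(u,b)$. ∎

#### Correctness of the construction

The *height* of an atomic program is $0$. The height of any other program is one more than the maximal height of its immediate subprograms.

**Lemma 12 (Main construction).** *Let $\pi$ be a subprogram of height at most $h$. Let $r\ge k$ and $r'\ge r+hk$. If $([u],[v])\in\pi^{\mathfrak G_{r'}}$, then there are $u'\equiv_r u$ and $v'\equiv_r v$ with $(u',v')\in\pi^\le$.*

*Proof.* We use induction on $\pi$. For the immediate subprograms we may apply the inductive assumption with $r+k$ in place of $r$.

*Atomic programs.* For $\mathrm{id}$ and tests take $(u',v')=(u,u)$. For $f_i$ take $(u,ui)$, and for $f_i^{-1}$ take $(vi,v)$. Then apply (r1).

*Regular programs.* Take a path $[u_0],\dots,[u_l]$, with $u_0=u$ and $u_l=v$, that follows an accepting run $p_0,\dots,p_l$. Let $\rho_j$ label its $j$-th transition. By induction there are $a_j\equiv_{r+1}u_{j-1}$ and $b_j\equiv_{r+1}u_j$ with $(a_j,b_j)\in\rho_j^\le$. Locality and (r2) give

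$$(a_j,p_{j-1})\le_\pi(b_j,p_j).$$

We claim that for every $j$ there is $c\equiv_r u$ with $(c,p_0)\le_\pi(u_j,p_j)$. For $j=0$ take $c=u$. To pass from $j-1$ to $j$, first move the endpoint from $u_{j-1}$ to $a_j$ by Lemma 10. Then append the displayed comparison, and move the endpoint from $b_j$ to $u_j$ by Lemma 10 again. Each move keeps $c$ in its $\equiv_r$-class. The case $j=l$ is what we need.

*Conjunctive programs.* Take an assignment $z\mapsto[u_z]$ satisfying $\theta$, with $u_x=u$ and $u_y=v$. Let $I$ be its set of true atoms. For $i\in I$, induction gives $b_i\equiv_{r+k}u_{z_i}$ and $c_i\equiv_{r+k}u_{z_i'}$ with $(b_i,c_i)\in\pi_i^\le$. Let $a_i$ be the apex of the corresponding interval, and choose $q_i$ with

$$(b_i,\mathrm{in})\le(a_i,q_i)\le(c_i,\mathrm{out}).$$

Apply Lemma 11 to the set of all nodes $u_z,a_i,b_i,c_i$, which has at most $k$ elements. By part (i), $\hat b_i=\hat u_{z_i}$ and $\hat c_i=\hat u_{z_i'}$.

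By Lemma 7(i), $a_i$ is $b_i$ or a hub of $b_i$. In the first case $e(\hat b_i,\hat a_i)=e(b_i,a_i)$ because the map preserves $\tau$. In the second case the same equality holds by Lemma 11(ii). Likewise $e(\hat c_i,\hat a_i)=e(c_i,a_i)$. Therefore

$$(\hat u_{z_i},\mathrm{in})\le(\hat a_i,q_i)\le(\hat u_{z_i'},\mathrm{out})\qquad\text{for all }i\in I.$$

Lemma 4(ii) now gives $(\hat u_x,\hat u_y)\in\pi^\le$. ∎

Let $h$ be the height of $\pi_0$, and put $r^*=(h+1)k$. If $\pi_0$ were non-empty in $\mathfrak G_{r^*}$, then $\pi_0^\le$ would be non-empty by Lemma 12. Lemma 4(ii), applied to $\pi_\top$ with $\eta(x)=\eta(y)=\varepsilon$, would then contradict (c1). So $\mathfrak G_{r^*}$ avoids $\pi_0$.

#### Size of models and complexity

Let $t_r$ be the number of classes of $\equiv_r$. By Lemma 8,

$$t_0\le M(W+1)^k,\qquad t_{r+1}\le t_0\,(4^{w^2}t_r+1)^W.$$

Here $M$ and $W$ are $2^{\mathrm{poly}(n)}$, while $k$ and $r^*$ are polynomial in $n$. Hence $\log t_{r^*}\le 2^{\mathrm{poly}(n)}$. This completes the step (f4) ⇝ (f5).

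Together with Lemma 5, this shows that some finite graph avoids $\pi_0$ exactly when a certificate exists. Lemma 6 supplies the algorithm, and Theorem 2 is proved.

## 4 The general case and its consequences

**Theorem 13.** *Finite satisfiability for GNTC with constants is 2-ExpTime-complete. Every finitely satisfiable sentence $\varphi$ has a model of size at most $2^{2^{2^{\mathrm{poly}(|\varphi|)}}}$.*

Hardness is inherited from UNFO, which has the finite model property [23]. For the upper bounds, Lemma 1 lets us fix a sentence $\varphi$ of shape (1). Choose $m\ge1$, at least the maximal arity, so that every $\theta_{R,j}$ has at most $m$ atoms and uses only the variables $x_1,\dots,x_m$.

**Structures as graphs.** A node will represent a fact together with the witnesses that (1) demands for it. The labels are the pairs $(R,j)$, and a node with such a label is an *$R$-node*. There are $2m$ functions, written $f_1,\dots,f_m,g_1,\dots,g_m$. The *atoms of* a node labelled $(R,j)$ are those of $\theta_{R,j}$.

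A graph is *well-formed* if:

- every $f_i(u)$ is a $D$-node;
- $g_l(u)$ is an $R'$-node whenever the $l$-th atom of $u$ has relation symbol $R'$.

In a well-formed graph, let $\approx$ be the least equivalence on the $D$-nodes satisfying these conditions:

- **(e1)** $u\approx f_1(u)$ for every $D$-node $u$;
- **(e2)** if the $l$-th atom of $u$ is $R'x_{i_1}\dots x_{i_q}$, then $f_{i_p}(u)\approx f_p(g_l(u))$ for all $p\le q$;
- **(e3)** if $x_i=x_{i'}$ is an atom of $u$, then $f_i(u)\approx f_{i'}(u)$;
- **(e4)** $f_1(u)\approx f_1(v)$ whenever $u$ and $v$ are $C$-nodes for the same $C\in\mathcal C$.

The structure $\mathfrak A(\mathfrak G)$ has the $\approx$-classes as its elements. An $R$-node $u$ *represents* the tuple $([f_1(u)],\dots,[f_{\mathrm{ar}(R)}(u)])$, and $R$ holds of exactly the tuples represented by $R$-nodes.

**Claim 14.** *For well-formed $\mathfrak G$, the structure $\mathfrak A(\mathfrak G)$ satisfies all conjuncts of (1) except possibly $\neg\nu$. Every finite model of (1) is isomorphic to $\mathfrak A(\mathfrak G)$ for some finite well-formed $\mathfrak G$.*

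*Proof.* Condition (e1) gives $\forall x\,Dx$, and (e4) gives the conjuncts for $\mathcal C$. If $u$ has label $(R,j)$, then the assignment $x_i\mapsto[f_i(u)]$ satisfies $\theta_{R,j}$, by (e2) and (e3).

Conversely, take the facts $R\bar a$ of a finite model as nodes. For each fact $u$, choose $j$ and an assignment to $x_1,\dots,x_m$ that extends $\bar a$ and satisfies $\theta_{R,j}$. Label $u$ by $(R,j)$. Let $f_i(u)$ be the fact $Db$, where $b$ is the value of $x_i$. Let $g_l(u)$ be the fact obtained from the $l$-th atom, or $u$ if that atom is absent or is an equality. Then $\approx$ is the identity, and $\mathfrak A(\mathfrak G)$ is a copy of the model. ∎

**Formulas as programs.** Write $R?$ for the union of the tests $(R,j)?$, and $U$ for the total program $\exists zz'\,\mathrm{id}(z,z')$. The generating pairs in (e1)–(e4) are defined by polynomially many programs of the respective forms

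$$D?;f_1,\qquad f_{i_p}^{-1};(R,j)?;g_l;f_p,\qquad f_i^{-1};(R,j)?;f_{i'},\qquad f_1^{-1};C?;U;C?;f_1.$$

Take the union of these programs and their reversals, apply the star, and prefix $D?$. The result is a regular program $\mathrm{eq}$ that defines $\approx$. Its length and its number of states are polynomial. Put

$$\mathrm{fact}_R(u,\bar y)\ =\ R?(u,u)\wedge\bigwedge_p\,(f_p;\mathrm{eq})(u,y_p).$$

We translate positive formulas as follows. The translation $\sharp$ commutes with $\wedge$ and $\vee$, and

$$(y=y')^\sharp=\mathrm{eq}(y,y'),\qquad (R\bar y)^\sharp=\exists u\,\mathrm{fact}_R(u,\bar y),\qquad(\exists y\,\psi)^\sharp=\exists y\,(D?(y,y)\wedge\psi^\sharp).$$

For $\chi=G\bar y\wedge G\bar z\wedge\psi$ we put

$$\big([\chi]^+_{\bar y,\bar z}(\bar x,\bar x')\big)^\sharp=\exists uu'\,\big(\mathrm{fact}_G(u,\bar x)\wedge\mathrm{step}^+(u,u')\wedge\mathrm{fact}_G(u',\bar x')\big),$$

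$$\mathrm{step}(u,u')=\exists\bar y\bar z\,\big(\mathrm{fact}_G(u,\bar y)\wedge\mathrm{fact}_G(u',\bar z)\wedge\chi^\sharp\big).$$

After renaming the bound variables and moving the quantifiers to the front, $\mathrm{step}$ is a conjunctive program.

By induction, $\psi^\sharp$ holds of a tuple of $D$-nodes in a well-formed $\mathfrak G$ exactly when $\psi$ holds of their classes in $\mathfrak A(\mathfrak G)$. In the closure case, $\mathrm{step}$ relates two $G$-nodes exactly when the tuples they represent satisfy $\chi$. Every tuple on a $\chi$-path belongs to $G$, so it is represented.

*Proof of Theorem 13.* View $\nu^\sharp$ as a conjunctive program whose two free variables are unused. Let $\pi_0$ be its union with all programs $\lambda?;f_i;\lambda'?$ and $\lambda?;g_l;\lambda'?$ that describe violations of well-formedness. A graph avoids $\pi_0$ exactly when it is well-formed and $\mathfrak A(\mathfrak G)\models\neg\nu$.

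By Claim 14, $\varphi$ has a finite model if and only if some finite graph avoids $\pi_0$. Such a graph yields a model no larger than itself. The length of $\pi_0$, the number of labels and the number of functions are polynomial in $|\varphi|$. Thus $n=2^{\mathrm{poly}(|\varphi|)}$, and Theorem 2 gives both bounds. ∎

**Corollary 15.** *Finite satisfiability is 2-ExpTime-complete for UNFO$^{\rm reg}$ and for BGNFO+S, and it is in 2-ExpTime for ICPDL. Finite entailment of unions of conjunctive two-way regular path queries is in 2-ExpTime, both for $\mathcal{SHOI}^{\sqcap}$ knowledge bases and for databases with frontier-guarded tuple generating dependencies.*

*Proof.* Path expressions and ICPDL programs translate into GNTC in polynomial time. Composition uses $\exists$, intersection uses $\wedge$, converse swaps the variables, and the star is a closure on single variables. Tests and modalities need only unary negation.

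In BGNFO+S a transitive symbol is never a guard, so it can be read as the transitive closure of a fresh relation. Both BGNFO+S and UNFO$^{\rm reg}$ contain UNFO, which gives hardness.

For role hierarchies, let $r^\circ$ be the union of all subroles of $r$, including $r$. Read $r$ as the union of $r^\circ$ and the relations $(t^\circ)^+$, for the transitive subroles $t$ of $r$. This reading satisfies the role axioms in every structure, and it changes nothing in a structure that already satisfies them. The remaining axioms need only unary negation and constants, and frontier-guarded dependencies are GNFO sentences.

Finally, a query is finitely entailed exactly when its negation has no finite model in common with the constraints and the data. ∎

The parameter $n$ is exponential only because conjunctive programs multiply numbers of states. For loops this can be avoided, as we show in Appendix B.

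**Theorem 16.** *Finite satisfiability for PDL with loops, converse and nominals is ExpTime-complete. Finitely satisfiable formulas have models of doubly exponential size.*

In general, none of the three exponentials in Theorem 13 can be removed. Appendix C proves the following.

**Theorem 17.** *There are finitely satisfiable UNFO sentences $\varphi_n$ with one transitive relation, of length polynomial in $n$, all of whose models have at least $2^{2^{2^n}-1}$ elements.*

## 5 Conclusions

Finite satisfiability for GNTC has the same complexity as general satisfiability, and the size of its minimal finite models is triply exponential in the worst case. Thus the bounds of [10] survive the passage from unary to guarded negation, and from transitive relations to nested transitive closures. The three questions left in that paper are answered.

We leave open finite satisfiability for guarded negation fixpoint logic with unguarded parameters [7]. Lemma 10 follows one path without repeated loss of precision. A non-linear recursion would seem to require unboundedly many uses of Lemma 11, and each use costs precision.

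## A Proof of Lemma 1

A *requirement* is a sentence $\forall\bar x\,(R\bar x\to\psi)$, where $\bar x$ consists of distinct variables and the *head* $\psi$ is negation-free. A *prohibition* is the negation of a negation-free sentence. We first add a fresh symbol $D$ and the conjunct $\forall x\,Dx$.

*Step 1: Guards.* Let $\gamma$ guard a tuple $\bar y=y_1\dots y_q$ of distinct variables, and let $G$ be a fresh $q$-ary symbol. One requirement suffices to make $\gamma$ imply $G\bar y$.

- If the atom of $\gamma$ has symbol $R$, choose for each $y_i$ a position $p_i$ at which it occurs. Take $\forall\bar x\,(R\bar x\to Gx_{p_1}\dots x_{p_q})$.
- If the atom is an equality, take $\forall x\,(Dx\to Gx\dots x)$.

Both requirements hold when $G$ is the full relation.

For each closure $[\chi]^+_{\bar y,\bar z}$, add these requirements for its two guards, using one fresh $G$. Then replace $\chi$ by the equivalent formula $G\bar y\wedge G\bar z\wedge\chi$.

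*Step 2: Negations.* Take an innermost subformula $\gamma\wedge\neg\chi$, and let $\bar y$ list the free variables of $\chi$. Introduce $G$ for $\gamma$ and $\bar y$ as in Step 1, and a fresh symbol $\mathit{Non}$. Add

$$\forall\bar y\,(G\bar y\to \mathit{Non}\,\bar y\vee\chi)\qquad\text{and}\qquad\neg\exists\bar y\,(\mathit{Non}\,\bar y\wedge\chi).$$

Under the added sentences, $\gamma\wedge\neg\chi$ is equivalent to $\gamma\wedge\mathit{Non}\,\bar y$, and we make this replacement. Every structure can be expanded to satisfy the added sentences, by making $G$ full and interpreting $\mathit{Non}$ as the complement of $\chi$.

Repeat until the main sentence $\varphi_0$ is negation-free, and then replace it by $\forall x\,(Dx\to\varphi_0)$. Each $\chi$ is copied twice and removed from the main sentence, so the growth is polynomial.

*Step 3: Constants.* For each constant $c$, put a fresh symbol $C$ in $\mathcal C$. Add its conjunct from (1) and the requirement $\forall x\,(Dx\to\exists z\,Cz)$. Replace every atom or closure $\beta(c)$ having $c$ as an argument by $\exists z\,(Cz\wedge\beta(z))$. All heads and prohibited sentences are now positive.

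*Step 4: Flattening.* Merge the requirements with the same symbol $R$ by conjoining their heads. Then process the subformulas of these heads bottom-up.

A conjunction, disjunction or existential quantification $\psi(\bar x)$ of atoms is replaced by a fresh atom $P\bar x$, with the requirement $\forall\bar x\,(P\bar x\to\psi)$. This is sound because heads are monotone. Conversely, $P$ can be interpreted as $\psi$.

In a closure $[\chi]^+_{\bar y,\bar z}(\bar x,\bar x')$, the formula $\chi$ has by now become an atom. Take fresh symbols $P$ and $\mathit{Next}$, replace the closure by $P\bar x\bar x'$, and add

$$\forall\bar y\bar z\,\Big(P\bar y\bar z\to\chi(\bar y,\bar z)\vee\exists\bar y'\,\big(\chi(\bar y,\bar y')\wedge P\bar y'\bar z\wedge\mathit{Next}\,\bar y\bar z\bar y'\bar z\big)\Big),$$

$$\neg\exists\bar v\,[P\bar u\wedge P\bar u'\wedge\mathit{Next}\,\bar u\bar u']^+_{\bar u,\bar u'}(\bar v,\bar v).$$

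In a finite model, the prohibition ensures that repeated use of the second disjunct stops. Hence $P$ is contained in the transitive closure of $\chi$. Conversely, we can interpret $P$ as this closure and let $\mathit{Next}$ relate a pair to the pairs with smaller $\chi$-distance.

All heads now have the shape required in (1). Give the head $\exists z\,z=z$ to every symbol that has no requirement. Let $\nu$ be the disjunction of the prohibited sentences. If there are none, first prohibit $\exists x\,Zx$ for a fresh $Z$. Each step preserves the finite domains over which the sentence is satisfiable. ∎

## B Proof of Theorem 16

Formulas are built from propositions and nominals using $\neg$, $\wedge$, $\langle\rho\rangle\psi$ and $\mathrm{loop}(\rho)$. Here $\rho$ is a regular expression over actions, converse actions and tests $\psi?$ (see [18] for PDL). The formula $\mathrm{loop}(\rho)$ holds at $a$ if $\rho$ relates $a$ to itself. Hardness is inherited from PDL, which has the finite model property [12].

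Given $\varphi$, take unary symbols $P_\psi$ and $\bar P_\psi$ for each subformula $\psi$. Let $\psi^\circ(x)$ be the standard translation of $\psi$, with each maximal proper subformula $\chi$, including those in tests, replaced by $P_\chi$. For negations we put $(\neg\chi)^\circ=\bar P_\chi x$. Nominals become symbols of $\mathcal C$, required to be non-empty, and closures are guarded by $D$. Thus every $\psi^\circ$ is positive.

Take the requirement $\forall x\,(Dx\to\exists y\,P_\varphi y)$. For each subformula $\psi$ add

$$\forall x\,(Dx\to P_\psi x\vee\bar P_\psi x),\qquad\forall x\,(P_\psi x\to\psi^\circ),$$

$$\neg\exists x\,(\bar P_\psi x\wedge P_\psi x),\qquad\neg\exists x\,(\bar P_\psi x\wedge\psi^\circ).$$

These sentences say that $P_\psi$ is the extension of $\psi$ and that $\bar P_\psi$ is its complement. Apply Step 4 of Appendix A to reach shape (1). All closures in the heads are on single variables, so the prohibitions added in that step have constant size.

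In the program $\pi_0$ of Section 4, replace $\nu^\sharp$ by a union with one program for each prohibited sentence. There are three kinds of such sentences.

First, a sentence of constant size is translated by $\sharp$. Its translation has a bounded number of atoms and constructors over programs with polynomially many states, such as $\mathrm{eq}$. So it has polynomially many states.

For the other two kinds, let $\rho$ be a regular expression whose tests are unary symbols. Obtain $\rho^\flat$ by replacing actions $a$, converse actions $a^{-1}$ and tests $P?$, respectively, by

$$\mathrm{eq};f_1^{-1};a?;f_2;\mathrm{eq},\qquad \mathrm{eq};f_2^{-1};a?;f_1;\mathrm{eq},\qquad \mathrm{eq};f_1^{-1};P?;f_1;\mathrm{eq}.$$

Suppose that $\rho$ begins with a test. Then $\rho^\flat$ relates exactly those pairs of $D$-nodes whose classes are related by $\rho$ in $\mathfrak A(\mathfrak G)$. It has polynomially many states.

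- For the prohibited sentence $\exists x\,(\bar P_\psi x\wedge\psi^\circ)$ with $\psi=\langle\rho\rangle\chi$, use $(\bar P_\psi?;\rho;P_\chi?)^\flat$.
- For $\psi=\mathrm{loop}(\rho)$, use the conjunctive program $(\bar P_\psi?;\rho)^\flat(x,y)\wedge\mathrm{id}(y,x)$.

Each of these programs is non-empty in a well-formed graph exactly when its sentence holds in $\mathfrak A(\mathfrak G)$. The parameter $n$ is now polynomial in $|\varphi|$, and Theorem 2 gives both upper bounds. ∎

## C Proof of Theorem 17

We combine the usual counter with $2^n$ bits and a prohibition against merging branches. The signature has unary symbols $L_0,\dots,L_n,A_1,\dots,A_n,B,K$, binary symbols $E,F_0,F_1$, and a transitive symbol $T$.

A *leaf of* $x$ is the last element of an $E$-path $x=y_0,\dots,y_n$ with $L_iy_i$ for all $i$. Its *address* is the number below $2^n$ given by $A_1,\dots,A_n$. Equality and succession of addresses are expressed by Boolean combinations of unary atoms of polynomial size. The sentence $\varphi_n$ says the following.

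1. For $i<n$, every element of $L_i$ has two $E$-successors in $L_{i+1}$ that agree with it on $A_1,\dots,A_i$. One satisfies $A_{i+1}$ and the other does not.
2. Leaves of the same element with equal addresses agree on $B$ and on $K$.
3. Leaves with address $0$ satisfy $K$. If $u,v$ are leaves of the same element and the address of $v$ follows that of $u$, then $Kv\leftrightarrow(Ku\wedge Bu)$.
4. Suppose that $F_bxy$ for $b\in\{0,1\}$, and that $u,v$ are leaves of $x,y$, respectively, with equal addresses. Then $Bv$ holds exactly when one of $Bu$, $Ku$ holds and the other fails.
5. Some element of $L_0$ has no leaf satisfying $B$.
6. Every $x\in L_0$ with a leaf satisfying $\neg B$ has, for each $b\in\{0,1\}$, some $y\in L_0$ with $F_bxy\wedge Txy$.
7. $\neg\exists xyy'z\,\big(F_0xy\wedge F_1xy'\wedge(y=z\vee Tyz)\wedge(y'=z\vee Ty'z)\big)$.

Items 2–4 forbid existential patterns in which only unary atoms are negated. The other items also need only unary negation. So $\varphi_n$ is a UNFO sentence of polynomial length.

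Put $H=2^{2^n}-1$. By items 1 and 2, the $B$-bits of the leaves give each element of $L_0$ a value in $\{0,\dots,H\}$. By items 3 and 4, an $F_b$-step inside $L_0$ from a value below $H$ increases the value by one.

Items 5 and 6 therefore give elements $a_\xi$ of value $|\xi|$, for all binary words $\xi$ of length at most $H$. They satisfy $F_ba_\xi a_{\xi b}$ and $Ta_\xi a_{\xi b}$ whenever $|\xi|<H$.

Suppose that two distinct words of length $H$ gave the same element $z$, and let $\xi$ be their longest common prefix. By transitivity of $T$, the elements $a_\xi,a_{\xi0},a_{\xi1},z$ would violate item 7. So every model has at least $2^H$ elements.

For a finite model, take the full binary tree of height $H$ as $L_0$, with child relations $F_0,F_1$ and proper ancestor relation $T$. Attach to each node its own $E$-tree of height $n$. Let the leaves of that tree store the depth of the node in $B$ and the corresponding carries in $K$. ∎
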